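\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\zz}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Lie}{\mathrm{Lie}_2}
\newcommand{\MC}{\underline{MC}}
\newcommand{\Tm}{\mathcal T_{\mathrm{mult}}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fG}{\mathfrak G}
\newcommand{\XX}{\mathfrak X}
\newcommand{\incl}{\mathfrak i}
\newcommand{\rv}[1]{\overrightarrow{#1}}
\newcommand{\lv}[1]{\overleftarrow{#1}}

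\begin{document}

\title{Linking Groupoids and Shifted Poisson Structures\\
on Differentiable Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The aim of this note is to give a short proof of the theorem of Bonechi,
Ciccoli, Laurent-Gengoux and Xu that the $\zz$-graded Lie 2-algebra of
polyvector fields on a Lie groupoid is Morita invariant up to homotopy,
functorially in the bitorsor. The proof consists in extending multiplicative
polyvector fields to the linking groupoid of the bitorsor. It also gives
their two principal applications:

(1) Quasi-Poisson structures transfer along a Morita equivalence, uniquely up
to twists. In fact, two such structures are Morita equivalent exactly when
they are restrictions of a single one on the linking groupoid.

(2) A $(+1)$-shifted Poisson structure on a differentiable stack $\XX$ induces
a morphism $L_\XX[1]\to T_\XX$.
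\end{abstract}

\section{Introduction}

Shifted Poisson structures originate in derived algebraic geometry
\cite{CPTVV}. In the smooth setting, Bonechi, Ciccoli, Laurent-Gengoux and Xu
\cite{BCLX} defined $(+1)$-shifted Poisson stacks as Morita classes of the
quasi-Poisson groupoids of \cite{ILX}. Their theory rests on statement (A)
below, and its main applications are (B) and (C).
\begin{itemize}
\item[(A)] A bitorsor between two Lie groupoids induces, functorially, a
homotopy equivalence between their $\zz$-graded Lie 2-algebras of polyvector
fields \cite[Theorem 2.8, Corollary 2.9]{BCLX}.
\item[(B)] A quasi-Poisson structure can be transferred along any Morita
equivalence, uniquely up to twists \cite[Theorem 3.12]{BCLX}.
\item[(C)] Morita equivalent quasi-Poisson groupoids have equivalent
VB-groupoid morphisms $\Pi^\sharp$, which therefore define a morphism
$L_\XX[1]\to T_\XX$ over the stack \cite[Theorems 4.32, 6.2]{BCLX}.
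\end{itemize}

The difficulty in (A) is that polyvector fields can be neither pulled back nor
pushed forward along a Morita morphism $\Gamma[Y]\to\Gamma$. Following the
treatment of vector fields by Ortiz and Waldron \cite{OW}, the proof in
\cite{BCLX} interposes the subalgebra of projectable fields. An Ehresmann
connection gives a Morita morphism of $\zz$-graded groupoids, this gives two
chain homotopy equivalences, and a general inversion theorem promotes them to
equivalences of Lie 2-algebras. Ye \cite{Ye} has recently worked out explicit
formulas along this route; see also Brahic \cite{Br} for the transfer of
differentiable cocycles. One may ask whether these steps can be avoided.

\begin{problem}
Can a Morita equivalence be presented by maps along which all polyvector
fields, together with their brackets, are transported canonically?
\end{problem}

Polyvector fields do restrict to open subsets, and a bitorsor $X$ exhibits
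$\Gamma_1$ and $\Gamma_2$ as open subgroupoids of the linking groupoid
$\Lk(X)=\Gamma_1\sqcup X\sqcup X^{-1}\sqcup\Gamma_2$. We show that the two
restriction maps are acyclic fibrations (Proposition \ref{prop:key}). Such maps
have homotopy inverses for elementary reasons (Lemma \ref{lem:inverse}), and
functoriality comes from linking three groupoids instead of two (Theorem
\ref{thm:A}). These three steps are the whole proof of (A). They involve no
projectable fields, Ehresmann connections or graded manifolds. Projectable
fields enter only afterwards, to check that our equivalence is the one of
\cite{BCLX}.

\begin{problem}
What structure does a Morita equivalence of quasi-Poisson groupoids put on the
bitorsor?
\end{problem}

The answer is a quasi-Poisson structure on $\Lk(X)$ extending the two given
ones (Theorem \ref{thm:B}), a criterion that we have not seen elsewhere.
Statement (C) is then read off from the single map
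$\Pi^\sharp:T^\vee\Lk(X)\to T\Lk(X)$, without developing a Morita theory of
VB-groupoids.

Several ideas used here are due to others. Linking groupoids are classical, and
Berwick-Evans and Lerman \cite{BL} already used restriction along them to prove
Morita invariance for \emph{vector} fields. Theirs is the closest earlier
argument. It passes through generalized vector fields, which are bibundles from
$\Gamma$ to $T\Gamma$. We replace that step by a direct extension formula valid
in every degree. The formula is the usual partition of unity average for
groupoid cocycles; compare \cite{Cr}, and \cite[Appendix B]{BCLX}, where it is
applied to pull-back groupoids. The description of multiplicative fields as
cocycles comes from \cite{MX,ILX}. Lemma \ref{lem:inverse} is a graded form of
Noohi's passage from butterflies to morphisms \cite{No}, and the conjugation in
Section \ref{sec:VB} is that of \cite[Lemma 2.8]{dHO}. From \cite{BCLX} we take
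only the definitions, which are recalled where they are needed.

\subsection*{Conventions}
A product $gh$ is defined when $s(g)=t(h)$. Manifolds may have components of
different dimensions. They are Hausdorff and paracompact, although for (A) and
(B) this is needed only for manifolds of objects. For bitorsors and Morita
morphisms see \cite{BX}. The algebraic notions are collected in the Appendix.

\section{Polyvector fields on a differentiable stack}

In this section we prove (A), and then compare our construction with the
original one.

\subsection{Multiplicative polyvector fields as cocycles}

Let $\Gamma\toto M$ be a Lie groupoid with Lie algebroid $A=\ker Ts|_M$. A
section $a$ of $A$ gives invariant vector fields $\rv a_g=a_{t(g)}\cdot 0_g$ and
$\lv a_g=-0_g\cdot a_{s(g)}^{-1}$, the products being taken in $T\Gamma$. The
cotangent groupoid $T^\vee\Gamma\toto A^\vee$ \cite[\S 11.3]{Ma} is defined by
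\begin{equation}\label{eq:cot}
\langle t\xi,a\rangle=\langle\xi,\rv a\rangle,\qquad
\langle s\xi,a\rangle=\langle\xi,\lv a\rangle,\qquad
\langle\xi\eta,v\cdot w\rangle=\langle\xi,v\rangle+\langle\eta,w\rangle .
\end{equation}
Its structure maps are vector bundle maps, and $s,t$ are fibrewise surjective.

For $k\geq0$, the $k$-tuples of covectors with a common base point form a
groupoid under componentwise operations. For $k=0$ this is $\Gamma$ itself. We
write $\xi,\eta,\zeta$ for such tuples, and $e$ for a $k$-tuple in a fibre of
$A^\vee$. A $k$-vector field on $\Gamma$ is a smooth alternating multilinear
function $P(\xi)$. A section of $\wedge^kA$ is such a function $a(e)$, and
$\rv a(\xi)=a(t\xi)$, $\lv a(\xi)=a(s\xi)$.

The conormal bundle of the graph of multiplication consists of the covectors
$(\xi,\eta,-\xi\eta)$. Hence, for $k$-vector fields $P,Q,R$, the graph is
coisotropic for $P\oplus Q\oplus(-1)^{k+1}R$ if and only if
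\begin{equation}\label{eq:additive}
R(\xi\eta)=P(\xi)+Q(\eta)\qquad\text{whenever }s\xi=t\eta .
\end{equation}
We then call the triple $(P,Q,R)$ \emph{additive}. The field $P$ is
\emph{multiplicative} when $(P,P,P)$ is additive, that is, when $P$ is a
cocycle. Let $\Tm(\Gamma)$ be the space of multiplicative polyvector fields and
$\Sigma(A)$ the space of sections of $\wedge A$, with $k$-vectors placed in
degree $k-1$. Put
\[
\Pol(\Gamma)=\big(\Sigma(A)\xrightarrow{\ \dd\ }\Tm(\Gamma)\big),\qquad
(\dd a)(\xi)=a(t\xi)-a(s\xi).
\]
The next lemma is known \cite{ILX}. We include a proof to make clear that the
dimension need not be constant.

\begin{lemma}\label{lem:structure}
With the Schouten brackets and the action defined by
$\rv{[P,a]}=[P,\rv a]$, the complex $\Pol(\Gamma)$ is a $\zz$-graded Lie
2-algebra.
\end{lemma}

\begin{proof}
Locally, the fields for which a submanifold is coisotropic form the ideal
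generated by the functions vanishing on it and the vector fields tangent to it.
By the Leibniz rule this ideal is closed under the Schouten bracket. So additive
triples are closed under the componentwise bracket, and $\Tm(\Gamma)$ is a
graded Lie algebra.

The additive triples $(P,Q,0)$ are exactly the triples $(\lv b,-\rv b,0)$: put
$b(e)=P(1_e)$ and take $\xi$, then $\eta$, to be a unit in \eqref{eq:additive}.
For multiplicative $P$, bracketing $(P,P,P)$ with $(\lv a,-\rv a,0)$ therefore
gives a section $b=[P,a]$ with $[P,\rv a]=\rv b$ and $[P,\lv a]=\lv b$. This is
an action by the Jacobi identity, and $\dd[P,a]=[P,\dd a]$. Finally
$[\dd a,b]=[a,b]$, because left and right invariant fields commute.
\end{proof}

\subsection{Restriction to an open subgroupoid}

\begin{definition}\label{def:fib}
A strict morphism $r:(\fA\to\fG)\to(\fA'\to\fG')$ of $\zz$-graded Lie
2-algebras is an \emph{acyclic fibration} if
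\begin{itemize}
\item[(F1)] $r:\fG\to\fG'$ is surjective;
\item[(F2)] whenever $p\in\fG$ and $b\in\fA'$ satisfy $rp=\dd b$, there is a
unique $a\in\fA$ with $\dd a=p$ and $ra=b$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:key}
Let $U\subset M$ be an open and closed subset meeting every orbit, and let
$\Gamma|_U=s^{-1}(U)\cap t^{-1}(U)$. Then the restriction
$r:\Pol(\Gamma)\to\Pol(\Gamma|_U)$ is an acyclic fibration.
\end{proposition}

\begin{proof}
Restriction to an open subgroupoid preserves $\dd$ and all brackets, so $r$ is
strict. The map $t:s^{-1}(U)\to M$ is a surjective submersion. Choose local
sections $g_i:W_i\to s^{-1}(U)$ of it on an open cover $(W_i)$ of $M$. Splitting
the surjection $t:g_i^*T^\vee\Gamma\to A^\vee|_{W_i}$, we obtain vector bundle
maps
\[
\sigma_i:A^\vee|_{W_i}\to T^\vee\Gamma\ \text{ over }g_i,
\qquad t\,\sigma_i(e)=e .
\]
As $U$ is open and closed, we may take $W_0=U$, $\sigma_0(e)=1_e$, and all other
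$W_i$ disjoint from $U$. Let $(\chi_i)$ be a partition of unity subordinate to
$(W_i)$. We write $\chi_i(e)$ for the value of $\chi_i$ at the base point of $e$.

(F1) Let $Q\in\Tm(\Gamma|_U)$. Put
\begin{equation}\label{eq:extend}
P(\xi)=\sum_{i,j}\chi_i(t\xi)\,\chi_j(s\xi)\,Q(\xi_{ij}),\qquad
\xi_{ij}=\sigma_i(t\xi)^{-1}\,\xi\,\sigma_j(s\xi).
\end{equation}
The map $\xi\mapsto\xi_{ij}$ is a vector bundle map into $T^\vee(\Gamma|_U)$,
defined over $t^{-1}(W_i)\cap s^{-1}(W_j)$ and applied to each covector of the
tuple. So each term, extended by zero, is a smooth polyvector field, and the sum
is locally finite. Over $\Gamma|_U$ only the term $i=j=0$ remains, whence
$rP=Q$. Since $(\xi\eta)_{il}=\xi_{ij}\eta_{jl}$, we have
\[
Q\big((\xi\eta)_{il}\big)=Q(\xi_{ij})+Q(\eta_{jl}).
\]
Multiplying by $\chi_i(t\xi)\chi_j(s\xi)\chi_l(s\eta)$ and summing over $i,j,l$
gives $P(\xi\eta)=P(\xi)+P(\eta)$.

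(F2) Let $P\in\Tm(\Gamma)$ and $b\in\Sigma(A|_U)$ satisfy $rP=\dd b$. The
conditions $\dd a=P$ and $ra=b$ force
\begin{equation}\label{eq:primitive}
a(t\xi)=P(\xi)+b(s\xi)\qquad\text{whenever $s\xi$ lies over }U.
\end{equation}
Every $e$ is the target of such a $\xi$, namely $\sigma_i(e)$. Any other one is
$\xi\eta$ with $\eta$ over $\Gamma|_U$, and it gives the same right hand side
because $P(\eta)=b(t\eta)-b(s\eta)$. Thus \eqref{eq:primitive} defines a unique
function $a$. Taking $\xi=\sigma_i(e)$ shows that $a\in\Sigma(A)$, and taking
$\xi$ to be a unit shows that $ra=b$. Given any $\zeta$, choose $\xi$ as in
\eqref{eq:primitive} with $t\xi=s\zeta$. Then
$a(t\zeta)-a(s\zeta)=P(\zeta\xi)-P(\xi)=P(\zeta)$.
\end{proof}

\subsection{Morita invariance}

Let $M_1\xleftarrow{\varphi_1}X\xrightarrow{\varphi_2}M_2$ be a
$\Gamma_1$-$\Gamma_2$-bitorsor. Regard $x\in X$ as an arrow from $\varphi_2(x)$
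to $\varphi_1(x)$, and let $X^{-1}$ be a copy of $X$ consisting of the inverse
arrows. The \emph{linking groupoid} is the Lie groupoid
\[
\Lk(X)=\Gamma_1\sqcup X\sqcup X^{-1}\sqcup\Gamma_2\ \toto\ M_1\sqcup M_2 .
\]
Its products are given by the two actions and by the two division maps
$xy^{-1}\in\Gamma_1$ and $x^{-1}y\in\Gamma_2$. Equivalently, it is the gauge
groupoid $(B\times_{M_2}B)/\Gamma_2$ of the principal $\Gamma_2$-bundle
$B=X\sqcup\Gamma_2\to M_1\sqcup M_2$. Restriction gives strict morphisms
\[
\Pol(\Gamma_1)\xleftarrow{\ r_1\ }\Pol(\Lk(X))\xrightarrow{\ r_2\ }\Pol(\Gamma_2).
\]
Let $\Lie$ be the category of $\zz$-graded Lie 2-algebras and homotopy classes
of morphisms.

\begin{theorem}\label{thm:A}
The maps $r_1$ and $r_2$ are homotopy equivalences. The isomorphisms
\[
\Pol(X):=r_2\circ r_1^{-1}:\Pol(\Gamma_1)\to\Pol(\Gamma_2)
\]
of $\Lie$ make $\Pol$ a functor on the category of Lie groupoids and isomorphism
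classes of bitorsors.
\end{theorem}

\begin{proof}
Each $M_i$ is open and closed in $M_1\sqcup M_2$ and meets every orbit. So the
first assertion follows from Proposition \ref{prop:key} and Lemma
\ref{lem:inverse}. An isomorphism of bitorsors induces an isomorphism of linking
groupoids fixing $\Gamma_1$ and $\Gamma_2$, and hence does not change $\Pol(X)$.

Let $X_{12}$ and $X_{23}$ be composable bitorsors, with composite
$X_{13}=(X_{12}\times_{M_2}X_{23})/\Gamma_2$. Let $G$ be the gauge groupoid of
the principal $\Gamma_2$-bundle
\[
X_{12}\sqcup\Gamma_2\sqcup X_{23}^{-1}\to M_1\sqcup M_2\sqcup M_3 .
\]
Its restriction to $M_i\sqcup M_j$ is $\Lk(X_{ij})$. The restrictions
$q_i:\Pol(G)\to\Pol(\Gamma_i)$ are invertible in $\Lie$, as above. Both $q_i$ and
$q_j$ factor through the restriction to $\Lk(X_{ij})$, so
$\Pol(X_{ij})=q_j\circ q_i^{-1}$. Therefore
$\Pol(X_{23})\circ\Pol(X_{12})=\Pol(X_{13})$. In particular the identity
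bitorsor is sent to an invertible idempotent, which is the identity.
\end{proof}

\subsection{Comparison with projectable polyvector fields}

Let $\varphi:Y\to M$ be a surjective submersion and let
$\phi:\Gamma[Y]=Y\times_M\Gamma\times_MY\to\Gamma$ be the associated Morita
morphism. Its bitorsor is $X_\phi=Y\times_M\Gamma$. Let $\Pol(\Gamma[Y])_\proj$
consist of the elements that are $\phi$-related to an element of $\Pol(\Gamma)$.
Related sections have related invariant fields, and related fields have related
brackets. So inclusion and projection are strict morphisms
\[
\Pol(\Gamma[Y])\xleftarrow{\ \incl\ }\Pol(\Gamma[Y])_\proj
\xrightarrow{\ \pr\ }\Pol(\Gamma).
\]

\begin{proposition}\label{prop:compare}
Both $\incl$ and $\pr$ are homotopy equivalences, and
$\Pol(X_\phi)=\pr\circ\incl^{-1}$.
\end{proposition}

\begin{proof}
Put $Z=Y\sqcup M$, so that $\Lk(X_\phi)=\Gamma[Z]$, and extend $\varphi$ and
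$\phi$ to $Z$ and $\Gamma[Z]$. For $U=Y$ and for $U=M$, we claim that the
restriction
\[
r'_U:\Pol(\Gamma[Z])_\proj\to\Pol(\Gamma[U])_\proj
\]
is an acyclic fibration. It suffices to choose the $\sigma_i$ so that
\eqref{eq:extend} and \eqref{eq:primitive} preserve projectability.

Write $\phi_g^*\zeta$ and $\phi_z^*e$ for the pull-backs of
$\zeta\in T^\vee_{\phi(g)}\Gamma$ and $e\in A^\vee_{\varphi(z)}$ to
$g\in\Gamma[Z]$ and $z\in Z$. By \eqref{eq:cot}, pull-back respects sources,
targets and products. Since $\varphi|_U$ is a surjective submersion, we can
choose $g_i$ with $\phi(g_i(z))=1_{\varphi(z)}$. On the subbundle of pull-backs
set $\sigma_i(\phi_z^*e)=\phi_{g_i(z)}^*1_e$, and use any splitting on a
complement. Then $(\phi_g^*\zeta)_{ij}$ is again a pull-back of $\zeta$. So if
$Q$ projects to $\bar Q$, so does its extension \eqref{eq:extend}. If $P$ and $b$
project to $\bar P$ and $\bar b$, then \eqref{eq:primitive} with
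$\xi=\sigma_i(\phi_z^*e)$ gives $a(\phi_z^*e)=\bar P(1_e)+\bar b(e)=\bar b(e)$.
This proves the claim.

Now $r'_M=\pr\circ r'_Y$, so $\pr$ is invertible in $\Lie$. By the definition of
$\Pol(X_\phi)$ we also have $\Pol(X_\phi)\circ\incl\circ r'_Y=r'_M$. Cancelling
$r'_Y$ gives $\Pol(X_\phi)\circ\incl=\pr$.
\end{proof}

A pair of Morita morphisms
$\Gamma_1\xleftarrow{\phi_1}\Xi\xrightarrow{\phi_2}\Gamma_2$ \emph{represents}
the bitorsor obtained by composing $X_{\phi_1}^{-1}$ with $X_{\phi_2}$. Every
bitorsor $X$ is represented by $\Xi=\Gamma_1[X]\cong\Gamma_2[X]$, where
$(x,\gamma,y)$ is identified with $(x,x^{-1}\gamma y,y)$. Proposition
\ref{prop:compare} thus shows that $\Pol$ is the polyvector field functor of
\cite{BCLX}.

\section{$(+1)$-shifted Poisson structures on differentiable stacks}

This section proves (B), together with the criterion in terms of linking
groupoids.

A \emph{quasi-Poisson structure} on $\Gamma$ is a Maurer--Cartan element
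$m=(\Pi,\Lambda)$ of $\Pol(\Gamma)$; see Appendix \ref{app:MC}. Let
$\Pois(\Gamma)=\MC(\Pol(\Gamma))$ be the set of twist classes $[m]$. The proofs of
Theorem \ref{thm:A} and Proposition \ref{prop:compare} use only identities
between strict morphisms and the invertibility of acyclic fibrations. By Lemma
\ref{lem:MC}, they apply word for word to the functor $\MC$. We obtain bijections
\[
\Pois(X)=\MC(r_2)\circ\MC(r_1)^{-1}:\Pois(\Gamma_1)\to\Pois(\Gamma_2),
\]
functorial in $X$, with $\Pois(X_\phi)\circ\MC(\incl)=\MC(\pr)$.

\begin{definition}[\cite{BCLX}]
A Morita morphism $\phi:\Gamma[Y]\to\Gamma$ is a \emph{Morita morphism of
quasi-Poisson groupoids} $(\Gamma[Y],n)\to(\Gamma,m)$ if some twist of $n$ is
projectable and projects to $m$. Two quasi-Poisson groupoids are \emph{Morita
equivalent} if both receive such a morphism from a third one.
\end{definition}

\begin{lemma}\label{lem:morph}
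The map $\phi$ is a Morita morphism $(\Gamma[Y],n)\to(\Gamma,m)$ if and only if
$\Pois(X_\phi)[n]=[m]$.
\end{lemma}

\begin{proof}
Necessity is the identity $\Pois(X_\phi)\circ\MC(\incl)=\MC(\pr)$. Conversely,
lift $m$ along the acyclic fibration $r'_M$ by Lemma \ref{lem:MC}, and restrict
the lift to $\Gamma[Y]$. The result $n'$ projects to $m$, so
$\Pois(X_\phi)[n']=[m]=\Pois(X_\phi)[n]$. Hence $n'$ is a twist of $n$.
\end{proof}

\begin{theorem}\label{thm:B}
Let $\Gamma_1\xleftarrow{\phi_1}\Xi\xrightarrow{\phi_2}\Gamma_2$ be Morita
morphisms representing a bitorsor $X$. For quasi-Poisson structures $m_i$ on
$\Gamma_i$, the following are equivalent:
\begin{itemize}
\item[(i)] there is a quasi-Poisson structure $n$ on $\Xi$ for which both
$\phi_i:(\Xi,n)\to(\Gamma_i,m_i)$ are Morita morphisms of quasi-Poisson
groupoids;
\item[(ii)] $\Pois(X)[m_1]=[m_2]$;
\item[(iii)] $m_1$ and $m_2$ are the restrictions of a quasi-Poisson structure
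on $\Lk(X)$.
\end{itemize}
In particular, for every $m_1$ there is such an $m_2$, and it is unique up to
twists. Moreover, Morita equivalence of quasi-Poisson groupoids is an
equivalence relation.
\end{theorem}

\begin{proof}
Since $\Pois(X)=\Pois(X_{\phi_2})\circ\Pois(X_{\phi_1})^{-1}$, Lemma
\ref{lem:morph} shows that (i) and (ii) are equivalent. By definition, (iii)
implies (ii). Assume (ii), and use Lemma \ref{lem:MC} to extend $m_1$ to a
quasi-Poisson structure $m$ on $\Lk(X)$. Then $m_2=(r_2m)_T$ for a section $T$ of
$\wedge^2A_2$. Extend $T$ by zero over $M_1$. The twist $m_T$ restricts to $m_1$
and $m_2$, which proves (iii). The last assertions hold because $\Pois(X)$ is
bijective and functorial in $X$.
\end{proof}

\begin{remark}
Uniqueness necessarily refers to the chosen Morita equivalence, since an
automorphism of $\Gamma_2$ may move a twist class.
\end{remark}

\section{The morphism from the cotangent to the tangent complex}\label{sec:VB}

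We now deduce (C) from condition (iii) of Theorem \ref{thm:B}.

\subsection{VB-groupoids over a linking groupoid}

Let $V\toto E$ and $W\toto F$ be VB-groupoids over $\Gamma\toto M$. Morphisms
$V\to W$ are understood to cover the identity of $\Gamma$. A morphism $\Phi$
defines the generalized morphism $Z_\Phi=E\times_FW$, with actions
$v\,(e,w)\,w'=(tv,\Phi(v)ww')$. Morphisms $\Phi,\Psi$ are \emph{homotopic} if
$\Psi-\Phi=J_h$ for a bundle map $h$ from $E$ to the core $\ker s|_M$ of $W$,
where
\[
J_h(v)=h(tv)\cdot0_\gamma+0_\gamma\cdot h(sv)^{-1},\qquad v\in V_\gamma .
\]
Call $\Phi$ and $\Psi$ \emph{conjugate} if
$\Psi(v)=\theta(tv)\,\Phi(v)\,\theta(sv)^{-1}$ for a bundle map
$\theta:E\to W|_M$. Conjugate morphisms are homotopic. Indeed,
$h(e)=\theta(e)-1_{\Phi e}$ lies in the core, and the three factors of $\Psi(v)$
form the sum of the composable triples
\[
(1_{\Phi tv},\Phi v,1_{\Phi sv}),\qquad (h(tv),0_\gamma,0),\qquad
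(0,0_\gamma,h(sv)^{-1}).
\]
As multiplication is linear, $\Psi=\Phi+J_h$.

A VB-groupoid $V$ over $\Lk(X)$ restricts to VB-groupoids $V_i\toto E_i$ over
$\Gamma_i$, and its multiplication makes $V_X=V|_X$ a $V_1$-$V_2$ VB-bitorsor.
Let $\varphi_i^*V_i$ be the pull-back of $V_i$ to $\Gamma_1[X]\cong\Gamma_2[X]$.
Its arrows are the triples $(x,v,y)$ with $v\in V_i$ lying over an arrow from
$\varphi_i(y)$ to $\varphi_i(x)$.

\begin{proposition}\label{prop:VB}
Let $\Phi:V\to W$ be a morphism of VB-groupoids over $\Lk(X)$, with restrictions
$\Phi_i:V_i\to W_i$.
\begin{itemize}
\item[(i)] The generalized VB-morphisms $Z_{\Phi_2}\circ V_X$ and
$W_X\circ Z_{\Phi_1}$ from $V_1$ to $W_2$ are isomorphic.
\item[(ii)] There are homotopy equivalences
$K_V:\varphi_1^*V_1\to\varphi_2^*V_2$ and $K_W:\varphi_1^*W_1\to\varphi_2^*W_2$
such that $K_W\circ\varphi_1^*\Phi_1$ is homotopic to
$\varphi_2^*\Phi_2\circ K_V$.
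\end{itemize}
\end{proposition}

\begin{proof}
(i) The two composites are $(V_X\times_{F_2}W_2)/V_2$, where
$(zv,w)\sim(z,\Phi(v)w)$, and $E_1\times_{F_1}W_X$. The map
\[
[z,w]\mapsto(tz,\Phi(z)w)
\]
is well defined, linear and biequivariant, because $\Phi$ is a morphism. It is
invertible, being a map of principal $W_2$-bundles over $E_1$.

(ii) Choose linear right inverses $\tau_g:E_{t(g)}\to V_g$ of $t$, depending
smoothly on $g\in X\sqcup X^{-1}$, and put
\[
K_V(x,v,y)=\big(x,\ \tau_x(tv)^{-1}\,v\,\tau_y(sv),\ y\big).
\]
This map is linear and preserves products. The same formula with $\tau_{x^{-1}}$
and $\tau_{y^{-1}}$ defines a morphism $K'_V$ in the opposite direction. The
composite $K'_VK_V$ is conjugate to the identity through
$\theta(x,e)=\tau_x(e)\,\tau_{x^{-1}}(s\tau_x(e))$, which lies over the unit
$xx^{-1}$. By symmetry, $K_VK'_V$ is also conjugate to the identity. Define $K_W$
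in the same way from splittings $\tau^W$. Then $K_W\circ\varphi_1^*\Phi_1$ and
$\varphi_2^*\Phi_2\circ K_V$ are conjugate through
$\theta(x,e)=\Phi(\tau_x(e))^{-1}\,\tau^W_x(\Phi e)$, which lies over the unit
$x^{-1}x$.
\end{proof}

\subsection{Morita equivalent quasi-Poisson groupoids}

We use the dictionary of Gracia-Saz and Mehta \cite{GM}, in the form
\cite[Theorem 2.7]{dHO}: the category of 2-term homotopy $\Gamma$-modules
(representations up to homotopy) is equivalent to that of VB-groupoids over
$\Gamma$. A module $(\rho:C\to E,R,\Omega)$ corresponds to $t^*C\oplus s^*E$, with
$s(c,\gamma,e)=e$, $t(c,\gamma,e)=\rho c+R_\gamma e$ and
\[
(c,\gamma,e)(c',\gamma',e')
=(c+R_\gamma c'-\Omega_{\gamma,\gamma'}e',\ \gamma\gamma',\ e').
\]
A morphism $(\Phi^C,\Phi^E,\mu)$ corresponds to
$(c,\gamma,e)\mapsto(\Phi^Cc+\mu_\gamma e,\gamma,\Phi^Ee)$. These formulas commute
with pull-back. They also show that $J_h$ corresponds to
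$(h\rho,\ \rho h,\ hR-Rh)$, which is the null-homotopic morphism of modules
defined by $h$. So homotopic morphisms of VB-groupoids give homotopic morphisms
of modules.

In \cite{BCLX}, a morphism of 2-term complexes over a stack $\XX$ is a class of
morphisms of 2-term homotopy modules over presentations of $\XX$. Two of them are
identified when, for some bitorsor $X$, their pull-backs to
$\Gamma_1[X]\cong\Gamma_2[X]$ are related by homotopy equivalences as in
Proposition \ref{prop:VB}(ii). The complexes $T_\XX$ and $L_\XX[1]$ are
represented by the modules corresponding to $T\Gamma$ and $T^\vee\Gamma$.

\begin{theorem}\label{thm:C}
Let $(\Gamma_1,\Pi_1,\Lambda_1)$ and $(\Gamma_2,\Pi_2,\Lambda_2)$ be quasi-Poisson
groupoids that are Morita equivalent along a bitorsor $X$. Then
\[
Z_{\Pi_2^\sharp}\circ T^\vee X\ \cong\ TX\circ Z_{\Pi_1^\sharp}
\]
as generalized VB-morphisms from $T^\vee\Gamma_1$ to $T\Gamma_2$. Moreover,
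$\Pi_1^\sharp$ and $\Pi_2^\sharp$ define the same morphism $L_\XX[1]\to T_\XX$ of
2-term complexes over the stack.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:B}, $\Pi_1$ and $\Pi_2$ are restrictions of a multiplicative
bivector field $\Pi$ on $\Lk(X)$. Coisotropy of the graph of multiplication says
that $(\Pi^\sharp\xi,\Pi^\sharp\eta,\Pi^\sharp(\xi\eta))$ is tangent to that graph
for all composable covectors $\xi,\eta$. In other words,
$\Pi^\sharp:T^\vee\Lk(X)\to T\Lk(X)$ is a morphism of VB-groupoids. Since $X$ is
open in $\Lk(X)$, these VB-groupoids restrict over $X$ to the VB-bitorsors
$T^\vee X$ and $TX$. The two assertions are now parts (i) and (ii) of Proposition
\ref{prop:VB}.
\end{proof}

\appendix

\section{$\zz$-graded Lie 2-algebras}

This appendix fixes the algebraic conventions and proves the two properties of
acyclic fibrations used above.

\subsection{Definitions}

A \emph{$\zz$-graded Lie 2-algebra} consists of graded Lie algebras $\fA$ and
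$\fG$, an action $[p,a]$ of $\fG$ on $\fA$, and a degree zero linear map
$\dd:\fA\to\fG$, such that $\dd[p,a]=[p,\dd a]$ and $[\dd a,b]=[a,b]$. It follows
that $\dd[a,b]=[\dd a,\dd b]$. We put $[a,p]=-(-1)^{|a||p|}[p,a]$.

A \emph{morphism} $\Phi:(\fA\to\fG)\to(\fA'\to\fG')$ consists of a chain map
$\Phi_1$ and a graded skew-symmetric bilinear map $\Phi_2:\fG\times\fG\to\fA'$,
both of degree zero, such that\footnote{These equations say that
$(\Phi_1,\Phi_2,0,\dots)$ is an $L_\infty$-morphism between the dglas
$\fA[1]\oplus\fG$ and $\fA'[1]\oplus\fG'$, which is the definition in
\cite{BCLX}. The relative sign in \eqref{M3} is dictated by \eqref{M1}; it is
printed as a minus there.}
\begin{gather}
\dd\Phi_2(p,q)=\Phi_1[p,q]-[\Phi_1p,\Phi_1q],\tag{M1}\label{M1}\\
\Phi_2(p,\dd a)=\Phi_1[p,a]-[\Phi_1p,\Phi_1a],\tag{M2}\label{M2}\\
\sum_{\mathrm{cyclic}}(-1)^{|p_1||p_3|}
\Big(\Phi_2(p_1,[p_2,p_3])+[\Phi_1p_1,\Phi_2(p_2,p_3)]\Big)=0.\tag{M3}\label{M3}
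\end{gather}
It is \emph{strict} if $\Phi_2=0$. Composition is given by
$(\Phi\Psi)_1=\Phi_1\Psi_1$ and
$(\Phi\Psi)_2=\Phi_1\Psi_2+\Phi_2(\Psi_1\cdot,\Psi_1\cdot)$. A \emph{homotopy} from
$\Phi$ to $\Psi$ is a degree zero linear map $h:\fG\to\fA'$ such that
\begin{gather}
\Psi_1p-\Phi_1p=\dd hp,\tag{H1}\label{H1}\\
\Psi_1a-\Phi_1a=h\,\dd a,\tag{H2}\label{H2}\\
(\Psi_2-\Phi_2)(p,q)=h[p,q]-[\Phi_1p,hq]-[hp,\Phi_1q]-[hp,hq].\tag{H3}\label{H3}
\end{gather}
As in the ungraded case \cite{No}, homotopies are concatenated by addition, and
composing with a morphism $\Theta$ turns $h$ into $\Theta_1h$ or $h\Theta_1$. The
homotopy classes are the arrows of $\Lie$.

\subsection{Homotopy inverses of acyclic fibrations}

Let $r:(\fA\to\fG)\to(\fA'\to\fG')$ be an acyclic fibration. Write $\{p,b\}$ for
the element $a$ of (F2). By uniqueness, it depends linearly on the pair $(p,b)$,
and \emph{an identity in $\fA$ holds as soon as it holds after applying $r$ and
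after applying $\dd$}.

\begin{lemma}\label{lem:inverse}
An acyclic fibration is a homotopy equivalence.
\end{lemma}

\begin{proof}
By (F1), choose a degree zero linear section $\varepsilon:\fG'\to\fG$ of $r$. For
$u,v\in\fG'$, $b\in\fA'$ and $p\in\fG$, put
\begin{gather*}
\Psi_1u=\varepsilon u,\qquad \Psi_1b=\{\varepsilon\dd b,\,b\},\\
\Psi_2(u,v)=\{\varepsilon[u,v]-[\varepsilon u,\varepsilon v],\,0\},\qquad
hp=\{\varepsilon rp-p,\,0\}.
\end{gather*}
Then $\Psi_1$ is a chain map, $r\Psi_1=\id$, $r\Psi_2=0$ and $rh=0$. We claim
that $\Psi$ is a morphism, so that $r\Psi=\id$, and that $h$ is a homotopy from
$\id$ to $\Psi r$.

Equations \eqref{M1} and \eqref{H1} hold by construction. In each of the other
four, $r$ kills both sides, so it remains to apply $\dd$. Both sides of \eqref{M2}
become $\varepsilon[u,\dd b]-[\varepsilon u,\varepsilon\dd b]$. The left side of
\eqref{M3} becomes the signed cyclic sum of
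$\varepsilon[u_1,[u_2,u_3]]-[\varepsilon u_1,[\varepsilon u_2,\varepsilon u_3]]$,
which vanishes by the Jacobi identity. Both sides of \eqref{H2} become
$\varepsilon r\dd a-\dd a$. The right side of \eqref{H3} becomes
\[
\varepsilon r[p,q]-[p+\dd hp,\,q+\dd hq]
=\varepsilon[rp,rq]-[\varepsilon rp,\varepsilon rq]=\dd\Psi_2(rp,rq).\qedhere
\]
\end{proof}

\subsection{Maurer--Cartan moduli sets}\label{app:MC}

A \emph{Maurer--Cartan element} is a pair $m=(\Pi,\Lambda)\in\fG_1\times\fA_2$
with\footnote{This is the sign convention of \cite[Appendix A]{BCLX}. Replacing
$\Lambda$ by $-\Lambda$ gives that of \cite{ILX}.}
\[
\dd\Lambda+\tfrac12[\Pi,\Pi]=0,\qquad[\Pi,\Lambda]=0 .
\]
The additive group $\fA_1$ acts on these elements by the \emph{twists}
\[
m_T=\big(\Pi+\dd T,\ \Lambda-[\Pi,T]-\tfrac12[T,T]\big).
\]
The set of orbits is denoted $\MC(\fA\to\fG)$. It is functorial for strict
morphisms.

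\begin{lemma}\label{lem:MC}
If $r$ is an acyclic fibration, then every Maurer--Cartan element lifts along
$r$, and $\MC(r)$ is a bijection.
\end{lemma}

\begin{proof}
Given $(\Pi',\Lambda')$, choose any $\Pi\in\fG_1$ with $r\Pi=\Pi'$. The only
possible lift with first component $\Pi$ has
$\Lambda=\{-\frac12[\Pi,\Pi],\Lambda'\}$. It is a Maurer--Cartan element, because
$r[\Pi,\Lambda]=0$ and $\dd[\Pi,\Lambda]=-\frac12[\Pi,[\Pi,\Pi]]=0$.

For injectivity, let $m_i=(\Pi_i,\Lambda_i)$ satisfy $rm_2=(rm_1)_{T'}$, and put
$T=\{\Pi_2-\Pi_1,T'\}$. Then $(m_1)_T$ and $m_2$ lift the same element and have
the same first component. Hence they are equal.
\end{proof}

\end{document}
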